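\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\def\P{{\mathbf P}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The whole hierarchy of minimal configurations]{The dual minimum distance of algebraic--geometric codes: the whole hierarchy of minimal configurations}
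\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Couvreur showed that the smallest minimal configurations of points imposing dependent conditions on forms of degree $m$ have $m+2$, $2m+2$ and $3m$ elements, and are plane complete intersections. We continue this hierarchy to its last item, $2^{m+1}$, in every projective space and every characteristic. Suppose that no curve $C$ passes through more than $\kappa\deg C$ of the points, counted with multiplicity, and write $m+1=a(\kappa-1)+b$ with $0<b\leq\kappa-1$. Then a dependent subset has at least $(b+1)\kappa^a$ elements, with equality exactly for the complete intersections of type $(\kappa,\ldots,\kappa,b+1)$. This gives a sharp lower bound for the dual minimum distance of algebraic--geometric codes and describes the codewords reaching it.
\end{abstract}

\maketitle

\noindent\textbf{AMS Classification:} 14C20, 14M10, 14N20, 94B27.

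\noindent\textbf{Keywords:} Algebraic--geometric codes, Cayley--Bacharach property, complete intersections, Seshadri constants.

\section*{Introduction}

Evaluating the forms of degree $m$ at finitely many rational points of a projective variety gives an error--correcting code. On a curve, the Goppa designed distance bounds the minimum distance of the dual code, provided that $m$ is large enough. In general, this distance is the least number of evaluation points which are \textit{$m$--linked}, that is, which impose dependent conditions on forms of degree $m$.

In \cite{C}, Couvreur found all the minimally $m$--linked sets of at most $3m$ points. They consist of $m+2$ points on a line, of $2m+2$ points on a conic, or of the $3m$ points common to a plane cubic and a coplanar curve of degree $m$. He asked for the next items of this hierarchy and suggested that they might not be coplanar.

Later work goes in two directions. The first one shows that a Cayley--Bacharach set of fewer than $e(m+3-e)$ points lies on a curve of degree less than $e$. In the plane this is older, see \cite{EP,LP}. Picoco \cite{P} proved it in every complex projective space for $e\leq5$, and Banerjee \cite{B} obtained an asymptotic version for $m\gg e$. Such statements cannot go beyond $(m+3)^2/4$ points. Related bounds on linear spans are in \cite{LL,DS}. The second direction assumes that the points lie in a given zero--dimensional complete intersection. Eisenbud, Green and Harris predicted the optimal bound in that situation \cite[Conjectures CB11 and CB12]{EGH}. In characteristic zero, their inequality follows from the recent proof \cite{O} of their conjecture on Hilbert functions. Codes on reduced complete intersections are studied in \cite{CSS}.

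The present article gives the whole hierarchy, in any characteristic. As in \cite{C}, the assumption is an incidence condition: no curve $C$ passes through more than $\kappa\deg C$ of the points, counted with multiplicity. We prove that an $m$--linked subset then has at least
$$
W(\kappa,m)=(b+1)\kappa^a\ \textrm{ points,}\quad\textrm{where}\quad m+1=a(\kappa-1)+b,\quad 0<b\leq\kappa-1,
$$
and that \textit{equality holds only for complete intersections}. The values $\kappa=m+2$, $m+1$ and $m$ give the three configurations of \cite{C}. The extremal configurations stop being coplanar when $\kappa<(m+3)/2$, and $\kappa=2$ gives $2^{m+1}$ points spanning a $\P^{m+1}$. The points are not assumed to lie on any hypersurface of low degree. When they do, as for codes on complete intersections, the theorem takes these hypersurfaces into account and remains sharp.

The proof attaches a convex body to each point. These bodies are the multipoint Okounkov bodies of Trusiani \cite{T}, for infinitesimal flags as in \cite{KL}. Several other ideas are borrowed. Separating points by means of the Frobenius map comes from \cite{MS}, differentiating sections from \cite{EKL}, and bounding a volume by a supporting hyperplane at $(1,\ldots,1)$ from \cite{dFEM}. Hasse derivatives, Frobenius and specialisation were recently combined in \cite{HS} to prove Demailly's conjecture. What we add is the observation that differentiation forces the coefficients of the supporting hyperplane to be at least $1$, which makes the bound independent of the ambient dimension, and the analysis of the case of equality.

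\subsection*{Contents}
Sections \ref{seccodes} and \ref{secsparse} contain the definitions. The main theorem and its geometric version are stated in Section \ref{secdual}, and applications follow in Section \ref{secex}. Sections \ref{sectools} and \ref{secfrob} set up the tools. The lower bound is proved in Section \ref{secbound} and the case of equality in Section \ref{secend}. Section \ref{secplane} treats the coplanar items, from which the theorem of \cite{C} is recovered.

\section{Codes and linked points}\label{seccodes}

Let $Z\subset\P^r$ be a finite set of points, with $r\geq2$. Denote by $H_Z(j)$ the rank of the evaluation map at $Z$ on forms of degree $j$, with $H_Z(-1)=0$. This rank is unchanged by extension of the base field.

\begin{defn}
Let $m\geq0$. The set $Z$ is \textit{$m$--linked} if $H_Z(m)<|Z|$. It is \textit{minimally $m$--linked} if, in addition, no proper subset is $m$--linked. It is $CB(m)$ if it is nonempty and no form of degree $m$ vanishes at all its points but exactly one.
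\end{defn}

A minimally $m$--linked set is $CB(m)$, and a $CB(m)$ set is $m$--linked.

For $S\subset\P^r(\F_q)$, let $C_m(S)\subset\F_q^S$ be the code obtained by evaluating the forms of degree $m$ at fixed representatives of the points of $S$. If $S$ lies on a smooth complete intersection of positive dimension, this is the functional code $C_L(\Delta,G_m)$ of \cite{C}, up to a Hamming isometry. The words of $C_m(S)^\bot$ are the linear relations between the evaluation maps. Hence the minimum distance of $C_m(S)^\bot$ is the least cardinality of an $m$--linked subset of $S$, and the subsets of this cardinality which are $m$--linked are the supports of the minimum weight codewords \cite[\S3]{C}.

\section{Sparse configurations}\label{secsparse}

All curves and varieties are taken over the algebraic closure of the base field.

\begin{defn}
Let $\kappa\geq1$ be a real number. A finite set $S\subset\P^r$ is \textit{$\kappa$--sparse} if every irreducible curve $C\subset\P^r$ satisfies
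\begin{equation}\label{sparse}
\sum_{P\in S}\mult_PC\leq\kappa\deg C .
\end{equation}
\end{defn}

In other words, the multipoint Seshadri constant of $S$ is at least $1/\kappa$. Every subset of a $\kappa$--sparse set is $\kappa$--sparse. B\'ezout's theorem gives the following test.

\begin{lem}\label{test}
If $S$ lies on a hypersurface $Y$ of degree at most $\kappa$, then (\ref{sparse}) holds for every $C\not\subset Y$. In particular, any subset of a zero--dimensional intersection of hypersurfaces of degrees at most $\kappa$ is $\kappa$--sparse.
\end{lem}

\begin{rem}
Being sparse is much weaker than lying in such an intersection. For an integer $\kappa$, a set of $\kappa^r$ very general points of the complex $\P^r$ is $\kappa$--sparse, by specialisation to a grid. It lies on no hypersurface of degree $\kappa$ when $\kappa^r\geq\binom{\kappa+r}{r}$.
\end{rem}

\begin{nota}\label{notW}
Let $\bk=(\kappa_1\geq\cdots\geq\kappa_r\geq1)$ be real numbers with $m+1\leq\sum(\kappa_i-1)$. There is a unique way to write
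$$
m+1=\sum_{i=1}^a(\kappa_i-1)+b,\qquad 0\leq a<r,\qquad 0<b\leq\kappa_{a+1}-1 .
$$
We set
$$
\omega=(\omega_1,\ldots,\omega_r)=(\kappa_1,\ldots,\kappa_a,b+1,1,\ldots,1),\qquad W(\bk,m)=\omega_1\cdots\omega_r .
$$
Note that $\sum\omega_i=m+r+1$. If all the $\kappa_i$ equal $\kappa$, then $W(\bk,m)=W(\kappa,m)$.
\end{nota}

A finite set is a \textit{complete intersection of type $\omega$} if the $\omega_i$ are integers and the set is the scheme--theoretic intersection of $r$ hypersurfaces of degrees $\omega_1,\ldots,\omega_r$.

\section{Duals of algebraic--geometric codes}\label{secdual}

\subsection{Context and notations}\label{context}
Let $X\subset\P^r$ be a smooth complete intersection over $\F_q$, possibly $\P^r$ itself, and let $S\subset X(\F_q)$ be $\kappa$--sparse. The list $\bk$ consists of $\dim X$ copies of $\kappa$ and of the numbers $\min(\kappa,e)$, where $e$ runs over the degrees of the equations of $X$. It is arranged in decreasing order.

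\subsection{The lower bound and the codewords reaching it}

\begin{thm}\label{main}
In the context of Section \ref{context}, let $m\geq0$.
\begin{enumerate}[(i)]
\item If $m+1>\sum(\kappa_i-1)$, then $C_m(S)^\bot=0$.
\item Otherwise, every nonzero word of $C_m(S)^\bot$ has weight at least $W(\bk,m)$.
\item The minimum distance equals $W(\bk,m)$ if and only if $S$ contains a complete intersection of type $\omega$. These complete intersections are then exactly the supports of the minimum weight codewords.
\end{enumerate}
\end{thm}

\begin{thm}[Geometric version of Theorem \ref{main}]\label{geomain}
Let $k$ be an algebraically closed field and $S\subset\P^r_k$ a finite $\kappa$--sparse set. Let $0\leq c\leq r$, and let $Y_{r-c+1},\ldots,Y_r$ be hypersurfaces of degrees $\kappa\geq\kappa_{r-c+1}\geq\cdots\geq\kappa_r$ which contain $S$ and meet transversally at each point of $S$. Set $\kappa_1=\cdots=\kappa_{r-c}=\kappa$, and let $m\geq0$.
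\begin{enumerate}[(i)]
\item\label{G1} If $m+1>\sum(\kappa_i-1)$, then $S$ is not $m$--linked.
\item\label{G2} Otherwise, every $m$--linked subset of $S$ has at least $W(\bk,m)$ points.
\item\label{G3} A subset of $S$ is $m$--linked and has exactly $W(\bk,m)$ points if and only if it is a complete intersection of type $\omega$.
\end{enumerate}
\end{thm}

The case $c=0$, where no hypersurface is given, is the statement of the Introduction.

\begin{proof}[Proof of Theorem \ref{geomain} $\Rightarrow$ Theorem \ref{main}]
Take for the $Y_i$ those equations of $X$ whose degree is at most $\kappa$. They meet transversally along $X$ since $X$ is smooth. Then use Section \ref{seccodes}.
\end{proof}

\begin{rem}
The bound is sharp for every list of integers $\bk$ and every $m$ with $m+1\leq\sum(\kappa_i-1)$. Indeed, a grid of size $\kappa_1\times\cdots\times\kappa_r$ satisfies the hypotheses with $\kappa=\kappa_1$, and contains a grid of size $\omega_1\times\cdots\times\omega_r$.
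\end{rem}

\subsection{The proof of Theorem \ref{geomain}}
Let $Z\subset S$ be minimally $m$--linked. To each $P\in Z$ we attach a vector $w_P\in\R^r$, which plays the role of the multidegree of a complete intersection. It satisfies
$$
1\leq w_{P,i}\leq\kappa_i,\qquad \sum_iw_{P,i}\geq m+r+1,\qquad \sum_{P\in Z}\frac1{w_{P,1}\cdots w_{P,r}}\geq1 .
$$
These inequalities give (\ref{G1}) and (\ref{G2}). In the case of equality, we show that $Z$ has the Hilbert function of a complete intersection, and then construct its equations one by one.

\section{Examples and applications}\label{secex}

\subsection{The hierarchy}
Take $c=0$ and let $\kappa$ run over the integers from $m+2$ down to $2$. The first three values of $W(\kappa,m)$ are $m+2$, $2m+2$ and $3m$ (for $m\geq3$).

\begin{exmp}
For $m=7$ the hierarchy is as follows. Entries equal to $1$ are omitted from $\omega$.
$$
\begin{array}{|c|c|c|c|c|c|c|c|c|}
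\hline
\kappa&9&8&7&6&5&4&3&2\\ \hline
W&9&16&21&24&25&48&81&256\\ \hline
\omega&(9)&(8,2)&(7,3)&(6,4)&(5,5)&(4,4,3)&(3,3,3,3)&(2,\ldots,2)\\ \hline
\end{array}
$$
\end{exmp}

For the coplanar items, the multiplicities in (\ref{sparse}) can be eliminated. The following consequence of Theorem \ref{geomain} is proved in Section \ref{secplane}. It contains the statement asked for in \cite[Question 1.1]{P}.

\begin{cor}\label{plane}
Let $1\leq e\leq(m+3)/2$ and let $Z\subset\P^r_k$ be $CB(m)$ with $|Z|\leq e(m+3-e)$. Then either $Z$ lies on a (possibly reducible) curve of degree less than $e$, or $Z$ is the complete intersection of two coplanar curves of degrees $e$ and $m+3-e$.
\end{cor}

\begin{rem}
This gives back the main theorem of \cite{C}. Let $Z$ be minimally $m$--linked with $m\geq2$ and $|Z|\leq3m$. Apply the corollary with $e=3$, or with $e=2$ if $m=2$. Either $Z$ is a complete intersection of type $(m,3)$, or it lies on a curve of degree at most $2$. Forms of degree $m$ restrict independently to two skew lines, so by minimality we may take this curve to be a line or a plane conic. On a line, $|Z|=m+2$. If $Z$ is not collinear, the case $e=2$ gives $|Z|\geq2m+2$. Equality holds by minimality, as forms of degree $m$ cut out a space of dimension $2m+1$ on a conic.
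\end{rem}

\subsection{Codes on curves}
Let $X\subset\P^r$ be a smooth curve which is the complete intersection of $r-1$ hypersurfaces of degree $e\geq2$. The Goppa designed distance of $C_m(S)^\bot$ is $e^{r-1}\big(m+2-(r-1)(e-1)\big)$. It gives no information when $m+2\leq(r-1)(e-1)$.

\begin{thm}
If $m+1\leq r(e-1)$, then for every $S\subset X(\F_q)$ the nonzero words of $C_m(S)^\bot$ have weight at least $W(e,m)$.
\end{thm}

\begin{proof}
Let $Z\subset S$ have at most $W(e,m)\leq e^r$ points. By Lemma \ref{test}, the only curve to be tested in (\ref{sparse}) with $\kappa=e$ is $X$, which is smooth of degree $e^{r-1}$. So $Z$ is $e$--sparse, and Theorem \ref{geomain} applies to it.
\end{proof}

\begin{exmp}
For three quartics in $\P^4$ and $m=1,\ldots,7$, the Goppa bound is not positive. We get the lower bounds $3,4,8,12,16,32,48$. The theorem of \cite{C} cannot give more than $22$ in this range.
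\end{exmp}

\subsection{Codes on an elliptic quadric}
Let $X\subset\P^3$ be an elliptic quadric over $\F_q$, with $q\geq3$, and set $\kappa=(q+1)/2$. Over $\F_{q^2}$ we have $X\cong\P^1\times\P^1$, and the $\F_q$--points lie on both of the smooth curves $C_1:y=x^q$ and $C_2:x=y^q$, of degree $q+1$. Any other irreducible curve $C\subset X$ has $C\cdot(C_1+C_2)=(q+1)\deg C$, hence satisfies (\ref{sparse}). With Lemma \ref{test}, it follows that every set of at most $2\kappa^2$ rational points of $X$ is $\kappa$--sparse. For $\kappa\leq m\leq q-2$, the dual minimum distance is therefore at least $\kappa(m+3-\kappa)$. For $q=31$ and $m=29$ this is $256$, whereas \cite{C} gives $88$.

\subsection{Subsets of a zero--dimensional complete intersection}

\begin{cor}
Let $\Gamma\subset\P^r_k$ be a zero--dimensional complete intersection of type $\bk$. Assume that $\Gamma$ is reduced or that the $\kappa_i$ are all equal. Then an $m$--linked set of points of $\Gamma$ has at least $W(\bk,m)$ elements, with equality if and only if it is a complete intersection of type $\omega$.
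\end{cor}

\begin{proof}
Use Lemma \ref{test} with $\kappa=\kappa_1$, and Theorem \ref{geomain} with $c=r$ or $c=0$.
\end{proof}

For quadrics, this is Conjecture CB11 of \cite{EGH} for reduced subschemes, including its case of equality.

\section{Key tools for the proof of Theorem \ref{geomain}}\label{sectools}

\subsection{Context}
From now on, $k$ is algebraically closed and $Z\subset\P^r_k$ has $N\geq1$ points. Choose an affine chart containing $Z$. Forms of degree $n$ are identified with the space $R_n$ of polynomials of degree at most $n$ in $R=k[x_1,\ldots,x_r]$. For $P\in Z$, let $s_P$ be a product of $N-1$ polynomials of degree $1$ which vanishes on $Z\setminus\{P\}$ and not at $P$.

At each $P\in Z$, fix a system of affine coordinates $y_1,\ldots,y_r$ centred at $P$. It may depend on $P$. Order $\N^r$ first by $|u|=\sum u_i$ and then lexicographically. For $f\neq0$, let $v_P(f)$ be the least exponent occurring in the expansion of $f$ in the $y_i$. Thus $v_P(fg)=v_P(f)+v_P(g)$ and $|v_P(f)|=\ord_Pf$. We write $\e_1,\ldots,\e_r$ for the standard basis of $\R^r$ and $\one=(1,\ldots,1)$.

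We also fix an order on $Z$, and order the pairs $(P,u)\in Z\times\N^r$ first by $|u|$, then by $P$, then by $u$. The \textit{leading pair} of $f\neq0$ is the least $(P,u)$ such that $y^u$ occurs in the expansion of $f$ at $P$.

The Hasse derivative $D_i^{(n)}f$ is the coefficient of $T^n$ in $f(y+T\e_i)$, so that $D_i^{(n)}y^u=\binom{u_i}{n}y^{u-n\e_i}$. It commutes with translations. Hence it lowers the degree by at least $n$, and the order of vanishing \textit{at every point} by at most $n$.

\subsection{The statements}

\begin{defn}
A polynomial $f$ \textit{represents} $(P,u)$ if $v_P(f)=u$ and $\ord_Qf\geq|u|$ for all $Q\in Z$. We denote by $\delta_P(u)$ the least degree of such a polynomial.
\end{defn}

\begin{lem}\label{delta}
For all $u,u'\in\N^r$ and all $i$, we have
\begin{enumerate}[(a)]
\item $|u|\leq\delta_P(u)\leq N|u|$;
\item $\delta_P(u+u')\leq\delta_P(u)+\delta_P(u')$;
\item $\delta_P(u-u_i\e_i)\leq\delta_P(u)-u_i$.
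\end{enumerate}
\end{lem}

\begin{proof}
The polynomial $y^us_P^{|u|}$ represents $(P,u)$, and the order at $P$ never exceeds the degree. This gives (a). Taking products gives (b). For (c), let $f$ represent $(P,u)$. The operator $D_i^{(u_i)}$ shifts all exponents by the same vector and sends $y^u$ to $y^{u-u_i\e_i}$, with coefficient $1$. So $v_P(D_i^{(u_i)}f)=u-u_i\e_i$. Moreover $D_i^{(u_i)}f$ has order at least $|u|-u_i$ on $Z$, and degree at most $\deg f-u_i$.
\end{proof}

By (b) and Fekete's lemma, we can define
$$
\varphi_P(u)=\lim_{j\to\infty}\frac{\delta_P(ju)}j=\inf_{j\geq1}\frac{\delta_P(ju)}j\leq\delta_P(u).
$$

\begin{prop}\label{support}
The function $\varphi_P$ extends to a continuous, convex and positively homogeneous function on $\R^r_{\geq0}$. There exists $w_P\in\R^r$ such that
$$
\langle w_P,u\rangle\leq\varphi_P(u)\ \textrm{ for all }u,\qquad \sum_iw_{P,i}=\varphi_P(\one),\qquad 1\leq w_{P,i}\leq\varphi_P(\e_i).
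$$
\end{prop}

\begin{proof}
Extend $\varphi_P$ to rational vectors by homogeneity and set $\psi(u)=\varphi_P(u)-|u|$. This function is subadditive and homogeneous, hence convex. By Lemma \ref{delta}(c), it does not increase when one coordinate is replaced by $0$. For a rational $t\geq0$, the point $u$ lies on the segment joining $u-u_i\e_i$ to $u+t\e_i$. Therefore
$$
\psi(u)\leq\psi(u+t\e_i)\leq\psi(u)+t\,\psi(\e_i).
$$
So $\psi$ is Lipschitz. It extends to a convex homogeneous function on $\R^r_{\geq0}$, nondecreasing in each variable.

Let $\gamma$ be a subgradient of $\psi$ at the interior point $\one$. By homogeneity, $\langle\gamma,\one\rangle=\psi(\one)$ and $\langle\gamma,u\rangle\leq\psi(u)$ for all $u$. Taking $u=\e_i$ gives $\gamma_i\leq\psi(\e_i)$. Taking $u=\one-\e_i$ gives $\psi(\one)-\gamma_i\leq\psi(\one-\e_i)\leq\psi(\one)$, hence $\gamma_i\geq0$. Set $w_P=\gamma+\one$.
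\end{proof}

Let $K_P=\{u\in\R^r_{\geq0}:\varphi_P(u)\leq1\}$. By Lemma \ref{delta}(a), this is a compact convex set with nonempty interior.

\begin{lem}\label{volume}
We have $\sum_{P\in Z}r!\vol K_P\geq1$.
\end{lem}

\begin{proof}
By Gaussian elimination, $R_n$ has a basis whose elements have distinct leading pairs. A polynomial with leading pair $(P,u)$ represents $(P,u)$. If it belongs to $R_n$, then $\varphi_P(u)\leq\delta_P(u)\leq n$. Hence
$$
\binom{n+r}r\leq\sum_{P\in Z}|nK_P\cap\N^r| .
$$
Divide by $n^r$ and let $n$ tend to infinity.
\end{proof}

The last tool is classical (see \cite{GKR}).

\begin{lem}\label{duality}
If $Z$ is $CB(m)$, then $H_Z(j)+H_Z(m-j)\leq N$ for $-1\leq j\leq m+1$.
\end{lem}

\begin{proof}
Each point occurs in some linear relation between the evaluation maps on $R_m$. As $k$ is infinite, there is a relation $\sum\lambda_Pf(P)=0$ with all $\lambda_P\neq0$. The images of $R_j$ and $R_{m-j}$ in $k^Z$ are then orthogonal for the nondegenerate form $\sum\lambda_Pf(P)g(P)$.
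\end{proof}

\section{Two consequences of the Frobenius map}\label{secfrob}

\subsection*{Context}
We keep the notations of Section \ref{sectools}. Set $h_j=H_Z(j)-H_Z(j-1)$, so that $\sum h_j=N$. Let $J,U_1,\ldots,U_r$ be independent random variables, where $\Pr(J=j)=h_j/N$ and each $U_i$ is uniform on $[0,1]$. The next two statements hold in any characteristic.

\begin{prop}\label{diagonal}
If $Z$ is $CB(m)$, then $\varphi_P(\one)\geq m+r+1$ for every $P\in Z$.
\end{prop}

\begin{prop}\label{dominate}
Let $\lambda_{P,i}\geq\varphi_P(\e_i)$ be real numbers. Then, for all $t\geq0$,
$$
\Pr\Big(J+\sum_iU_i\leq t\Big)\geq\frac1N\sum_{P\in Z}\Pr\Big(\sum_i\lambda_{P,i}U_i\leq t\Big).
$$
\end{prop}

We first prove them in characteristic $p>0$. In these proofs, $q$ denotes a power of $p$ which tends to infinity.

\begin{proof}[Proof of Proposition \ref{diagonal} in characteristic $p$]
Let $f$ be of least degree among the polynomials representing $(P,(q-1)\one)$. Set $g=s_Pf$ and $D=D_1^{(q-1)}\cdots D_r^{(q-1)}$. By Lucas' theorem, $\binom n{q-1}$ vanishes in $k$ unless $n\equiv q-1\pmod q$. Hence $Dg\in k[y_1^q,\ldots,y_r^q]$, and $Dg=F^q$ for some polynomial $F$.

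The value $Dg(P)$ is the coefficient of $y^{(q-1)\one}$ in $g$, which is nonzero. At any other point $Q\in Z$ we have $\ord_Qg>r(q-1)$, so $Dg(Q)=0$. Thus $F$ vanishes on $Z\setminus\{P\}$ and not at $P$. Since $Z$ is $CB(m)$, we get $\deg F\geq m+1$, and so
$$
q(m+1)\leq\deg Dg\leq\delta_P\big((q-1)\one\big)+N-1-r(q-1).
$$
Divide by $q-1$ and take the limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dominate} in characteristic $p$]
Set $B=\{0,\ldots,q-1\}^r$. Let $I\subset R$ be the intersection over $P\in Z$ of the ideals $(y_1^q,\ldots,y_r^q)$, and let $\rho(n)$ be the dimension of the image of $R_n$ in $R/I$.

\medbreak
\noindent\textbf{Step 1. An upper bound.}
Choose polynomials $b_1,\ldots,b_N$, with $h_j$ of them of degree $j$, such that for every $j$ those of degree at most $j$ give a basis of the image of $R_j$ in $k^Z$. Any element of $R_n$ can be written $\sum_{\alpha\in B}x^\alpha f_\alpha^q$ with $q\deg f_\alpha+|\alpha|\leq n$. The $q$--th power of a polynomial vanishing on $Z$ lies in $I$. So the image of $R_n$ is spanned by the $x^\alpha b_l^q$ with $q\deg b_l+|\alpha|\leq n$, and
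$$
\rho(n)\leq\sum_jh_j\,\big|\{\alpha\in B:qj+|\alpha|\leq n\}\big| .
$$

\noindent\textbf{Step 2. A lower bound.}
For $(P,u)\in Z\times B$, let $g_{P,u}$ be the product of $s_P$ with a polynomial of least degree representing $(P,u)$. Its leading pair is $(P,u)$. The Taylor coefficients indexed by $Z\times B$ vanish on $I$, and they form an invertible triangular matrix on the $g_{P,u}$. Hence the $g_{P,u}$ are linearly independent modulo $I$.

Fix $\varepsilon>0$. By the definition of $\varphi_P(\e_i)$ and Lemma \ref{delta}(b), there is a constant $M$, independent of $u$ and $q$, such that $\deg g_{P,u}\leq\sum_i(\lambda_{P,i}+\varepsilon)u_i+M$. Therefore
$$
\rho(n)\geq\sum_{P\in Z}\Big|\Big\{u\in B:\sum_i(\lambda_{P,i}+\varepsilon)u_i\leq n-M\Big\}\Big| .
$$
Compare the two bounds for $n=\lfloor qt\rfloor$ and divide by $Nq^r$. Let $q\to\infty$, and then $\varepsilon\to0$.
\end{proof}

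\begin{proof}[Proof of both propositions in characteristic $0$]
Fix $\varepsilon>0$. For each $P\in Z$ and each $u\in\{\one,\e_1,\ldots,\e_r\}$, choose $j\geq1$ and a polynomial representing $(P,ju)$ of degree at most $j(\varphi_P(u)+\varepsilon)$. Let $A\subset k$ be a finitely generated ring containing the following elements:
\begin{itemize}
\item the coordinates of the points, and the coefficients of the changes of coordinates and of their inverses;
\item the coefficients of the chosen polynomials and, for each of them, the inverse of its coefficient of $y^{ju}$;
\item the inverse of one nonzero minor of maximal size of each evaluation matrix of $R_n$ at a nonempty subset of $Z$, for $n\leq N$.
\end{itemize}
Reduce modulo a maximal ideal of $A$, whose residue field is finite. We get a set $\overline Z$ of $N$ distinct points in positive characteristic. Corresponding subsets of $Z$ and $\overline Z$ have the same Hilbert function, since all evaluation maps are onto in degrees at least $N-1$. In particular $J$ is unchanged, and $\overline Z$ is $CB(m)$ if $Z$ is. The reduced polynomials represent the corresponding pairs, so $\varphi_{\overline P}(u)\leq\varphi_P(u)+\varepsilon$ for the above vectors $u$. Apply the two propositions to $\overline Z$, the second one with $\lambda_{P,i}+\varepsilon$, and let $\varepsilon\to0$.
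\end{proof}

\section{The lower bound and proof of Theorem \ref{geomain}(\ref{G1}) and (\ref{G2})}\label{secbound}

\subsection*{Context}
We are under the hypotheses of Theorem \ref{geomain} and $Z$ is a nonempty subset of $S$. For $i>r-c$, we choose as coordinate $y_i$ at $P$ the linear part at $P$ of an equation of $Y_i$. This is possible by transversality.

Let $\widetilde\P$ be the blow--up of $\P^r$ along $Z$. Denote by $L$ the pullback of a hyperplane and by $E=\sum E_P$ the exceptional divisor. The class $\kappa L-E$ is positive on the curves contained in $E$, and nonnegative on the other ones by (\ref{sparse}). So it is nef. We use two results of Kleiman \cite{K}, valid in any characteristic: the sum of a nef class and an ample class is ample, and a nef class $\xi$ satisfies $\xi^{\dim V}\cdot V\geq0$ for every subvariety $V$.

\begin{lem}\label{axes}
We have $\varphi_P(\e_i)\leq\kappa_i$ for all $P\in Z$ and all $i$.
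\end{lem}

\begin{proof}
For $i>r-c$, the equation of $Y_i$ represents $(P,\e_i)$. Assume $i\leq r-c$ and let $\kappa'>\kappa$ be rational. As $ML-E$ is ample for large $M$, the class $\kappa'L-E$ is ample. By Serre's vanishing theorem, for $j$ large and divisible the restriction map
$$
H^0\big(\widetilde\P,\mathcal O(j\kappa'L-jE)\big)\longrightarrow H^0\big(E_P,\mathcal O_{E_P}(j)\big)
$$
is onto. So some polynomial of degree at most $j\kappa'$ has order at least $j$ on $Z$ and initial form $y_i^j$ at $P$. It represents $(P,j\e_i)$, whence $\varphi_P(\e_i)\leq\kappa'$.
\end{proof}

\begin{lem}\label{product}
Let $w\in\R^r$ satisfy $1\leq w_i\leq\kappa_i$ and $\sum w_i\geq m+r+1$. Then $\prod w_i\geq W(\bk,m)$, and equality implies that $w$ is a permutation of $\omega$.
\end{lem}

\begin{proof}
Sorting $w$ in decreasing order preserves the hypotheses. Then $w_i\leq\omega_i$ and $w_i\geq w_{a+1}$ for $i\leq a$, while $w_i\geq\omega_i$ and $w_i\leq w_{a+1}$ for $i>a+1$. Using $\log x\geq1-1/x$, we get
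$$
\sum_i\log\frac{w_i}{\omega_i}\geq\sum_i\frac{w_i-\omega_i}{w_i}\geq\sum_i\frac{w_i-\omega_i}{w_{a+1}}\geq0 .
$$
The first inequality is strict unless $w=\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geomain}(\ref{G1}) and (\ref{G2})]
Any $m$--linked subset of $S$ contains a minimally $m$--linked set $Z$, which is $CB(m)$. By Propositions \ref{support} and \ref{diagonal} and Lemma \ref{axes}, each $w_P$ satisfies the hypotheses of Lemma \ref{product}. In particular $m+r+1\leq\sum\kappa_i$, which proves (\ref{G1}). The body $K_P$ lies in the simplex $\{u\in\R^r_{\geq0}:\langle w_P,u\rangle\leq1\}$, whose volume is $1/(r!\prod_iw_{P,i})$. By Lemmas \ref{volume} and \ref{product},
\begin{equation}\label{chain}
1\leq\sum_{P\in Z}r!\vol K_P\leq\sum_{P\in Z}\frac1{w_{P,1}\cdots w_{P,r}}\leq\frac N{W(\bk,m)} .
\end{equation}
This proves (\ref{G2}).
\end{proof}

\section{End of the proof of Theorem \ref{geomain}}\label{secend}

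A complete intersection of type $\omega$ has $W(\bk,m)$ points. Its $h$--polynomial $\sum h_jz^j$ has degree $\sum(\omega_i-1)=m+1$, so it is $m$--linked. It remains to prove the converse.

\subsection*{Context}
We keep the context of Section \ref{secbound}, and assume that $Z$ is $m$--linked with $N=W(\bk,m)$. By (\ref{G2}), it is minimally $m$--linked.

\begin{prop}\label{hilbert}
The $\omega_i$ are integers and
$$
\sum_{j\geq0}H_Z(j)z^j=\frac{(1-z^{\omega_1})\cdots(1-z^{\omega_r})}{(1-z)^{r+1}} .
$$
\end{prop}

\begin{proof}
All the inequalities in (\ref{chain}) are equalities. So each $w_P$ is a permutation of $\omega$, and $K_P$ has the same volume as the simplex containing it. Being closed, $K_P$ equals this simplex. Hence $\varphi_P(\e_i)=w_{P,i}$.

Set $\Theta=J+\sum U_i$ and $\Omega=\sum\omega_iU_i$. Proposition \ref{dominate}, with $\lambda_{P,i}=w_{P,i}$, gives $\Pr(\Theta>t)\leq\Pr(\Omega>t)$ for all $t\geq0$. On the other hand, by Lemma \ref{duality},
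$$
\E J=\sum_{j\geq0}\Big(1-\frac{H_Z(j)}N\Big)\geq\sum_{j=0}^m\Big(1-\frac{H_Z(j)}N\Big)\geq\frac{m+1}2 .
$$
Therefore $\E\Theta\geq(m+r+1)/2=\E\Omega$. These expectations are the integrals over $t\geq0$ of the two continuous functions compared above. So the two functions coincide, and $\Theta$ and $\Omega$ have the same distribution.

For $0<z<1$ and $\lambda>0$ we have $\E z^{\lambda U_i}=(1-z^\lambda)/(-\lambda\log z)$. Since $N=\prod\omega_i$, the equality $\E z^\Theta=\E z^\Omega$ becomes
$$
(1-z)^r\sum_jh_jz^j=\prod_i(1-z^{\omega_i}).
$$
The left--hand side is a polynomial. If some $\omega_i$ were not an integer, the least such exponent would occur with a negative coefficient in the expansion of the right--hand side. This is impossible, as real powers of $z$ are linearly independent. Dividing by $(1-z)^{r+1}$ gives the formula.
\end{proof}

\begin{lem}\label{bezout}
Every irreducible variety $V\subset\P^r$ of dimension $j$ satisfies $|Z\cap V|\leq\omega_1\cdots\omega_j\deg V$.
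\end{lem}

\begin{proof}
For $j>a$ the product $\omega_1\cdots\omega_j$ equals $N$, and there is nothing to prove. So it suffices to show that $|Z\cap V|\leq\kappa_1\cdots\kappa_j\deg V$ for all $j$. This is clear for $j=0$. For $1\leq j\leq r-c$, the strict transform $\widetilde V$ satisfies
$$
0\leq(\kappa L-E)^j\cdot\widetilde V=\kappa^j\deg V-\sum_{P\in Z}\mult_PV .
$$
For $j>r-c$ we use induction, and may assume that $V$ meets $Z$. At the points of $Z$, the intersection $Y_j\cap\cdots\cap Y_r$ has dimension $j-1$. So some $Y_i$ with $i\geq j$ does not contain $V$. The components of $V\cap Y_i$ cover $Z\cap V$, have dimension $j-1$, and have total degree at most $\kappa_j\deg V$. The induction hypothesis applies to each of them.
\end{proof}

We also need Hartshorne's connectedness theorem \cite{H}. It says that if the irreducible components of a complete intersection of dimension $j\geq1$ in $\P^r$ are split into two nonempty families, then some member of the first one meets some member of the second one in dimension $j-1$.

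\begin{proof}[Proof of Theorem \ref{geomain}(\ref{G3})]
By descending induction on $j$, we construct a complete intersection $T_j\supset Z$ of dimension $j$ and of type $(\omega_{j+1},\ldots,\omega_r)$. Start with $T_r=\P^r$, and assume that $T=T_j$ is constructed, with $j\geq1$.

\medbreak
\noindent\textbf{Step 1. The components of $T$.}
Let $V_1,\ldots,V_s$ be the irreducible components of $T$, with their reduced structure. By Lemma \ref{bezout},
$$
N\leq\sum_l|Z\cap V_l|\leq\omega_1\cdots\omega_j\sum_l\deg V_l\leq\omega_1\cdots\omega_j\deg T=N .
$$
So each point of $Z$ lies on exactly one component, and
\begin{equation}\label{full}
|Z\cap V_l|=\omega_1\cdots\omega_j\deg V_l\quad\textrm{for all }l.
\end{equation}
Moreover $T$ is generically reduced. As the ideal of a complete intersection is unmixed, the ideal of $T$ is radical.

\medbreak
\noindent\textbf{Step 2. A new equation.}
By Proposition \ref{hilbert}, the Hilbert series of $Z$ is that of $T$ multiplied by $\prod_{i\leq j}(1-z^{\omega_i})$. Since $\omega_j$ is the least of $\omega_1,\ldots,\omega_j$, we get $H_Z(\omega_j)<H_T(\omega_j)$. Thus some form $F$ of degree $\omega_j$ vanishes on $Z$ but not on all the $V_l$.

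\medbreak
\noindent\textbf{Step 3. The form $F$ vanishes on no component.}
Otherwise, by connectedness, there are two components $V$ and $V'$ meeting in dimension $j-1$, such that $F$ vanishes on $V'$ and not on $V$. The components of $V\cap\{F=0\}$ have dimension $j-1$ and total degree at most $\omega_j\deg V$, and they cover $Z\cap V$. One of them lies in $V\cap V'$, hence contains no point of $Z$. Applying Lemma \ref{bezout} to the other ones gives
$$
|Z\cap V|\leq\omega_1\cdots\omega_{j-1}(\omega_j\deg V-1),
$$
which contradicts (\ref{full}).

\medbreak
We can therefore take $T_{j-1}=T\cap\{F=0\}$. Finally, the scheme $T_0$ has length $N$ and contains $Z$, so it equals $Z$.
\end{proof}

\section{The coplanar items and proof of Corollary \ref{plane}}\label{secplane}

The following lemma is the Goppa bound for a possibly singular plane curve.

\begin{lem}\label{goppa}
Let $\Gamma\subset\P^2$ be an integral curve of degree $s$, and let $Z\subset\Gamma$ be $n$--linked. Then $|Z|\geq s(n+3-s)$. If equality holds, then $\Gamma$ is smooth at the points of $Z$.
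\end{lem}

\begin{proof}
Let $\mathcal I$ be the ideal sheaf of $Z$ in $\Gamma$. Every section of $\mathcal O_\Gamma(n)$ comes from a form of degree $n$, so $H^1(\Gamma,\mathcal I(n))\neq0$. By duality there is a nonzero map $\mathcal I(n)\to\mathcal O_\Gamma(s-3)$, which is injective since $\Gamma$ is integral. Comparing Euler characteristics gives $sn-|Z|\leq s(s-3)$. In the case of equality, the map is an isomorphism. Then $\mathcal I$ is invertible, and the points of $Z$ are smooth.
\end{proof}

\begin{proof}[Proof of Corollary \ref{plane}]
We use induction on $e$. Set $\kappa=m+3-e\geq e$, so that $W(\kappa,m)=e\kappa$ and $\omega=(\kappa,e,1,\ldots,1)$. If $Z$ is $\kappa$--sparse, it is a complete intersection of this type by Theorem \ref{geomain}. Otherwise, there is an irreducible curve $C$, of degree $n$ say, such that
\begin{equation}\label{heavy}
\sum_{P\in Z}\mult_PC>\kappa n .
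\end{equation}
Let $\pi$ be a general linear projection to $\P^2$. It is injective on $Z$, birational on $C$, and maps $Z\setminus C$ outside $\pi(C)$. The set $Z'=\pi(Z)$ is $CB(m)$, and (\ref{heavy}) holds for $Z'$ and $\pi(C)$. Let $\Gamma$ be a plane curve of least degree $s$ containing $Z'$. It is reduced. Denote its components by $\Gamma_i$ and their degrees by $s_i$.

\medbreak
\noindent\textbf{Step 1. We have $s\leq e$.}
Let $j=\lfloor(m+3)/2\rfloor$. If $s>j$, then Lemma \ref{duality} gives
$$
|Z|\geq\binom{j+2}2+\binom{m-j+2}2=\frac{(m+3)^2+(2j-m)^2-1}4>\frac{(m+3)^2}4\geq e\kappa,
$$
a contradiction. So $s\leq(m+3)/2$. Let $Z_i$ be the set of points of $Z'$ lying on $\Gamma_i$ and on no other component. It is nonempty by the minimality of $s$. Multiplying by the equations of the other components shows that it is $CB(m-s+s_i)$. By Lemma \ref{goppa},
\begin{equation}\label{comp}
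|Z_i|\geq s_i(m+3-s).
\end{equation}
Summing gives $s(m+3-s)\leq|Z|\leq e(m+3-e)$, whence $s\leq e$.

\medbreak
\noindent\textbf{Step 2. We have $s<e$.}
Since $s\leq\kappa$, inequality (\ref{heavy}) and B\'ezout's theorem show that $\pi(C)$ is a component of $\Gamma$, say $\Gamma_1$. Suppose that $s=e$. Then the $Z_i$ cover $Z'$ and (\ref{comp}) is an equality. By Lemma \ref{goppa}, the set $Z'\cap\Gamma_1=Z_1$ consists of $\kappa n$ smooth points of $\Gamma_1$, which contradicts (\ref{heavy}). Thus $n\leq s<e$. In particular, this case does not occur for $e=1$.

\medbreak
\noindent\textbf{Step 3. Induction.}
By (\ref{comp}) we have $|Z\cap C|>\kappa n$, so $|Z\setminus C|<(e-n)\kappa$. If $Z\setminus C$ is empty, we are done. Otherwise it is $CB(m-n)$, as one sees by multiplying by the equation of the cone over $\pi(C)$. Since $\kappa=(m-n)+3-(e-n)$, the induction hypothesis shows that it lies on a curve of degree less than $e-n$. The union of this curve with $C$ contains $Z$ and has degree less than $e$.
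\end{proof}

\section*{Conclusion}

The three configurations of \cite{C} begin a hierarchy of $m+1$ items, indexed by the number of points allowed on a curve per unit of degree. At each level the extremal configurations are exactly the complete intersections of one type, whatever the ambient dimension and the characteristic.

Our incidence condition counts points with the multiplicity of the curve. Corollary \ref{plane} removes the multiplicities for the coplanar items, but we have not been able to remove them for the other ones. A natural replacement for sparsity would be the inequalities $|S\cap V|\leq\kappa_1\cdots\kappa_{\dim V}\deg V$ for all irreducible varieties $V$. They are enough for the last part of Section \ref{secend}, but our proof of the lower bound needs more.

\end{document}
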